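\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Proper holomorphic maps of maximal dimension from the complex unit ball to bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be an irreducible bounded symmetric domain, and let $n_\Omega$ be the largest dimension of a ball that embeds holomorphically and isometrically in $\Omega$. We show that a proper holomorphic map $\B^n\to\Omega$, $n\ge2$, which is continuous up to an open piece of the sphere exists only if $n\le n_\Omega$, and is algebraic if $n=n_\Omega$. Continuity is not needed if the map stays away from the singular part of $\partial\Omega$ near one boundary point. For $n\ge4$ this determines exactly when the conjecture of Xiao and Yuan on proper maps $\B^n\to D^{IV}_{n+1}$ holds. The proof rests on a reflection principle in positive codimension that assumes no differentiability.
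\end{abstract}

\section{Introduction}

This paper concerns two classes of holomorphic maps from the unit ball $\B^n$ to an irreducible bounded symmetric domain $\Omega$: isometries of the Bergman metrics up to a constant, and proper maps. Every isometry is proper and algebraic \cite{M1}. Mok \cite{M2} found the largest $n$ for which an isometry exists. This number $n_\Omega$ is the genus of $\Omega$ minus one, and in rank at least two Mok's embedding of $\B^{n_\Omega}$ is not totally geodesic. The isometries of maximal dimension are now classified. A type IV domain admits two, up to automorphisms \cite{CM}, \cite{UWZ}, \cite{XY2}. For the other domains Mok's embedding is the only one, by Yang \cite{Ya} and Ding--Yuan \cite{DY}.

Proper maps are harder, because their boundary behavior is not known in advance. If $\Omega$ is a ball, then $n_\Omega=\dim\Omega$, and Alexander \cite{Al} proved that proper self-maps of $\B^n$, $n\ge2$, are automorphisms. Biholomorphisms of strongly pseudoconvex domains are smooth up to the boundary \cite{Fe}, and continuous CR maps between strongly pseudoconvex hypersurfaces of equal dimension are smooth \cite{PT}. Such statements fail in positive codimension. Dor \cite{Do1} constructed proper maps $\B^n\to\B^{n+1}$ that are continuous on the closed ball and $C^2$ up to no open piece of the sphere. The regularity and rigidity theorems that we know for maps into domains of higher rank accordingly start from a map of class at least $C^2$. The closest ones are those of Kossovskiy--Lamel--Xiao \cite{KLX}, Xiao \cite{X}, Greilhuber--Lamel \cite{GL}, Xiao--Yuan \cite{XY2} and Reiter--Son \cite{RS1}, \cite{RS2}.

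Xiao and Yuan \cite{XY1} produced proper maps from $\B^n$ to all classical domains out of proper maps between balls. Their examples can be nowhere smooth at the boundary when $n<n_\Omega$, but they are isometries when $n=n_\Omega$. In \cite{XY2} they proved that a proper map $\B^n\to D^{IV}_{n+1}$, $n\ge4$, is an isometry if it is $C^2$ up to an open piece of the sphere. They asked how far this hypothesis can be relaxed, and conjectured that it can be removed.

We show that for the boundary behavior of proper maps, $n_\Omega$ plays the role that the dimension plays for a ball. Let $F:\B^n\to\Omega$ be proper, $n\ge2$. Suppose that $F$ is continuous up to an open piece of the sphere, or that at one boundary point it has no cluster value in the singular part of $\partial\Omega$. We prove in Section 3 that then $n\le n_\Omega$, and that $F$ is algebraic if $n=n_\Omega$ (Theorem \ref{ball}). This holds for all $\Omega$, including the exceptional domains, and the codimension $\dim\Omega-n_\Omega$ can be arbitrarily large. There is a local version for any strongly pseudoconvex source (Theorem \ref{local}). Both rest on a reflection principle proved in Section 4. In Section 5 we apply it to continuous CR maps into real-analytic pseudoconvex hypersurfaces of constant Levi rank (Theorem \ref{CR}). Section 6 shows that for $n\ge4$ the conjecture of Xiao and Yuan holds for the maps above and for no others, and that others exist (Theorem \ref{IV}). It also shows that the hypotheses and the conclusion of Theorem \ref{ball} are sharp. We do not classify the algebraic maps that occur outside type IV.

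The outline of our argument comes from the equidimensional theory: Pinchuk's scaling, Webster's lift to the bundle of hyperplanes \cite{W2}, and reflection across a totally real edge \cite{PK}, \cite{Fo}. In positive codimension a hyperplane of the source has no image hyperplane, and scaling gives no control along the Levi leaves of the target. We therefore write the target as an envelope of support functions and reflect the parameter of the envelope. A Liouville theorem for the scaling limits shows that this parameter is well defined on a wedge.

\section{Preliminaries}

Let $\Omega\subset V$ be an irreducible bounded symmetric domain in its Harish-Chandra realization. We use the Jordan theoretic description in \cite{Lo}. Let $\mathcal C$ be the compact manifold of minimal tripotents, and normalize the invariant Hermitian product so that they have length one. Every $x\in V$ has a spectral decomposition $x=\sum\sigma_jc_j$, with mutually orthogonal $c_j\in\mathcal C$ and singular values $\sigma_1\ge\sigma_2\ge\cdots\ge0$. In rank one we put $\sigma_2=0$. The function $\sigma_1(x)=\max_{c\in\mathcal C}\re\langle x,c\rangle$ is a norm with unit ball $\Omega$. A point of $\partial\Omega$ is \emph{regular} if $\sigma_2<1$, and \emph{singular} otherwise. Since $x-(\sigma_1-\sigma_2)c_1$ has norm $\sigma_2$, we have
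\begin{equation}\label{gap}
\re\langle x,c'\rangle\le\sigma_1-\tfrac12(\sigma_1-\sigma_2)|c'-c_1|^2\qquad(c'\in\mathcal C).
\end{equation}
So if $\sigma_1>\sigma_2$, then $c(x):=c_1$ is unique and depends smoothly on $x$.

Each $c\in\mathcal C$ gives an orthogonal Peirce decomposition $V=\C c\oplus V_1(c)\oplus V_0(c)$, and
\[
m:=\dim V_1(c)=n_\Omega-1 .
\]
For $t\in V_0(c)$, the singular values of $wc+t$ are $|w|$ and those of $t$. If $\Omega$ has rank at least two, then $\Omega_0=\Omega\cap V_0(c)$ is an irreducible bounded symmetric domain of rank one less, and $n_{\Omega_0}<n_\Omega$.

The partial Cayley transform $\gamma_c$ associated with $-c$ is a birational map from $V$ to $\C\times\C^m\times V_0(c)$. It is biholomorphic on $\{\langle x,c\rangle\ne-1\}$, sends $c+t$ to $(0,0,t)$, and maps $\Omega$ onto a Siegel domain of the third kind \cite[\S10]{Lo}. Write $a\cdot b=\sum a_kb_k$. For $x=(w,v,t)$ and $b\in\C^m$ put
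\[
f(x,b)=w+v\cdot b+\tfrac12\varphi_t(b,b).
\]
Here $\varphi_t$ is the symmetric matrix for which $\hat\varphi_tv:=\varphi_t\bar v$ is, up to sign, the triple product $\{c\,v\,t\}$ on $V_1(c)\cong\C^m$. The map $t\mapsto\varphi_t$ is linear and injective, and $\|\varphi_t\|\le\sigma_1(t)$. For $t\in\Omega_0$, completing the square gives
\begin{equation}\label{R}
R(x):=\min_{b\in\C^m}\big(|b|^2+2\re f(x,b)\big)=2\re w-\re\langle v,(I+\hat\varphi_t)^{-1}v\rangle .
\end{equation}
The right side is the usual defining function of the Siegel domain, so that
\begin{equation}\label{siegel}
\gamma_c(\Omega)=\{(w,v,t):\ t\in\Omega_0,\ R(w,v,t)>0\}.
\end{equation}

We next fix notation for the source. Let $M\subset\C^n$, $n\ge2$, be a smooth strongly pseudoconvex hypersurface, let $p\in M$, and let $D$ be the pseudoconvex side. Smooth means $C^\infty$. Our statements about $(D,M)$ are local at $p$ and invariant under holomorphic changes of coordinates. So we assume that $D=D_0\cap U$ and $M=\partial D_0\cap U$, where $D_0$ is smoothly bounded and strongly convex, and $U$ is a ball centered at $p$ that we shrink freely. Let $\delta$ be the signed distance to $\partial D_0$, positive in $D_0$. Let $q(z)$ be the boundary point nearest to $z$, and $\nu_q$ the inner unit normal at $q$. By the Hopf lemma, a positive superharmonic function on $D$ is at least a positive multiple of $\delta$ near $p$.

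Finally we recall the reflection principle on wedges (\cite{PK}, \cite{Fo}; see also \cite[Chapter VII]{BER}). Let $E\subset\C^N$ be a smooth totally real submanifold of real dimension $N$, and $W$ a wedge with edge $E$. Let $h$ be continuous on $W\cup E$, holomorphic in $W$, and real on $E$. Then, locally, $h$ is smooth up to $E$ in every strictly narrower wedge. If $E$ is real-analytic, then $h$ extends holomorphically across $E$.

\section{Holomorphic maps from $\B^n$ to $\Omega$}

This section is devoted to the following theorem.

\begin{theorem}\label{ball}
Let $n\ge2$, and let $F:\B^n\to\Omega$ be a proper holomorphic map to an irreducible bounded symmetric domain. Assume one of the following conditions.
\begin{itemize}
\item[(a)] $F$ extends continuously to a nonempty open subset of $\partial\B^n$.
\item[(b)] At some point of $\partial\B^n$, no cluster value of $F$ is a singular point of $\partial\Omega$.
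\end{itemize}
Then $n\le n_\Omega$. If $n=n_\Omega$, then $F$ is algebraic.
\end{theorem}

Condition (b) is automatic if $\Omega$ is a ball. We first prove a local result.

\subsection{Dimension bound and boundary regularity}

\begin{theorem}\label{local}
Let $F:D\to\Omega$ be holomorphic, with $F(z)\to\partial\Omega$ as $z\to M$. Assume that no cluster value of $F$ at $p$ is singular. Then $n\le n_\Omega$. If $n=n_\Omega$, then $F$ is smooth up to $M$ near $p$, and it extends holomorphically across $p$ if $M$ is real-analytic.
\end{theorem}

The proof uses a lemma and a reflection principle.

\begin{lemma}\label{max}
Let $\rho>0$ be a bounded continuous function on $D$ that tends to $0$ at $M$. Let $k\ge1$. Suppose that for each $z_0\in D$ there are a closed analytic set $Z\subset D$ through $z_0$, of dimension at least $k$ at each of its points, and a holomorphic function $g$ on $D$, such that $\rho=-\log|g|$ on $Z$. Then $k=1$, and $\rho\le C\delta$ near $p$.
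\end{lemma}

\begin{proof}
Put $\ell_q(z)=\re\langle z-q,\nu_q\rangle$, which is nonnegative on $\overline D$. By strong convexity there is $\eps>0$ such that $\ell_q\ge\eps$ on $\overline D\cap\partial U$ for all $q\in M$ near $p$. Let $z_0$ be near $p$ and $q=q(z_0)$, so that $\ell_q(z_0)=\delta(z_0)<\eps$. The function $\eps\rho/\sup\rho-\ell_q$ is pluriharmonic on $Z$, and its upper limits at $\partial D$ are nonpositive. The maximum principle on $Z$ gives $\rho(z_0)\le\eps^{-1}(\sup\rho)\,\delta(z_0)$.

If $k\ge2$, then $Z'=Z\cap\{g=g(z_0)\}$ has positive dimension at each of its points. Since $\rho$ is a positive constant on $Z'$, the closure of $Z'$ misses $M$. The minimum principle on $Z'$ gives $\ell_q(z_0)\ge\eps$, a contradiction.
\end{proof}

\begin{theorem}\label{core}
Let $B\subset\C^m$, $m\ge1$, be a ball centered at $0$, and let $u$ be a bounded holomorphic function on $D\times B$. Put $\Phi(z,b)=|b|^2+2\re u(z,b)$. Assume that
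\begin{itemize}
\item[(i)] the Hessian of $u$ in $b$ satisfies $\|u_{bb}\|\le\kappa<1$;
\item[(ii)] for each $z\in D$, the function $\Phi(z,\cdot)$ has a critical point $\beta(z)\in\frac12B$;
\item[(iii)] $\rho(z):=\Phi(z,\beta(z))$ is positive on $D$ and tends to $0$ at $M$.
\end{itemize}
Then $n\le m+1$. If $n=m+1$, then near $p$ there is a map $\tilde b:D\to B$, with $\tilde b-\beta\to0$ at $M$, such that $\tilde b$ and all the functions $(\partial_b^\alpha u)(z,\tilde b(z))$ are smooth up to $M$. They are real-analytic up to $M$ if $M$ is real-analytic.
\end{theorem}

Theorem \ref{core} is proved in Section 4. By (i), $\Phi(z,\cdot)$ is uniformly convex. Hence $\beta(z)$ is its unique minimum point, $\beta$ is real-analytic, and $\rho$ is plurisuperharmonic. Moreover,
\begin{equation}\label{env}
u_b(z,\beta(z))=-\overline{\beta(z)},\qquad \rho_z(z)=u_z(z,\beta(z)).
\end{equation}

\medskip
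\noindent{\bf Proof of Theorem \ref{local}:} The cluster set at $p$ is compact and consists of regular points. After shrinking $U$, there is therefore $\eta>0$ with
\[
\sigma_1(F)\ge1-\eta,\qquad\sigma_2(F)\le1-2\eta\qquad\text{on }D.
\]
Fix $z_0\in D$, and put $c=c(F(z_0))$ and $g=\langle F,c\rangle$. Let $Z$ be the connected component through $z_0$ of the set where the $V_1(c)$-component of $F$ vanishes. It has dimension at least $n-m$ at each point. On $Z$, $|g|$ is a singular value of $F$, so $|g|\ge1-\eta$ or $|g|\le1-2\eta$. By connectedness, $|g|=\sigma_1(F)$ on $Z$. Lemma \ref{max}, applied to $-\log\sigma_1(F)$, shows that $n\le m+1=n_\Omega$. From now on let $n=n_\Omega$. The lemma then gives $1-\sigma_1(F)\le C\delta$ near $p$.

\medskip
\noindent{\bf Claim:} $c(F(z))$ has a limit as $z\to p$.

\medskip
\noindent{\bf Proof of Claim:} Let $z_0$ be near $p$ and $c=c(F(z_0))$. The positive harmonic function $1-\re\langle F,c\rangle$ is at most $C\delta(z_0)$ at $z_0$. By Harnack's inequality it is at most $C'\delta(z_0)$ when $|z-z_0|\le\delta(z_0)/2$. For such $z$, (\ref{gap}) gives
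\[
\tfrac\eta2|c(F(z))-c(F(z_0))|^2\le1-\re\langle F(z),c\rangle\le C'\delta(z_0).
\]
Summing these estimates along inner normals, as in the Hardy--Littlewood lemma, we see that $c\circ F$ is H\"older continuous with exponent $1/2$ near $p$. This proves the claim.

\medskip
Let $c$ now denote this limit. All cluster values of $F$ at $p$ lie in the compact set $\{c+t:\ t\in V_0(c),\ \sigma_1(t)\le1-2\eta\}$. After shrinking $U$ again, $X=\gamma_c\circ F=(w,v,t)$ is bounded and $\sigma_1(t)\le1-\eta$. By (\ref{R}) and (\ref{siegel}), the function $u(z,b)=f(X(z),b)$ satisfies the hypotheses of Theorem \ref{core} on a large ball $B$, with $\rho=R\circ X$. Hence $u_{bb}=\varphi_t$ is smooth up to $M$, and so is $t$. Then $v=u_b(z,\tilde b)-\varphi_t\tilde b$ is smooth up to $M$, and so is $w=u(z,\tilde b)-v\cdot\tilde b-\frac12\varphi_t(\tilde b,\tilde b)$. Thus $F=\gamma_c^{-1}\circ X$ is smooth up to $M$. In the real-analytic case $F$ has a real-analytic extension across $p$, which is holomorphic by the identity theorem. \qed

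\subsection{Continuous maps}

\begin{proposition}\label{cont}
Let $F:D\to\Omega$ be holomorphic and continuous up to $M$, with $F(M)\subset\partial\Omega$. Then $n\le n_\Omega$. If $n=n_\Omega$, then $F$ takes regular values on a dense open subset of $M$.
\end{proposition}

\begin{proof}
We use induction on the rank. By Theorem \ref{local}, it suffices to show that $n<n_\Omega$ if $F$ takes only singular values near some $p\in M$. This cannot occur in rank one. In higher rank write $F(p)=c+t_0$ with $c\in\mathcal C$ and $t_0\in V_0(c)$. Near $p$, the map $\gamma_c\circ F=(w,v,t)$ is continuous up to $M$, and $t$ maps $D$ into $\Omega_0$.

Suppose that $t(q)\in\Omega_0$ for some $q\in M$ near $p$. By (\ref{siegel}), $\partial\Omega$ is then a smooth hypersurface near $F(q)$. But at a singular point the convex set $\Omega$ has two distinct supporting hyperplanes, $\re\langle x,c_1\rangle=1$ and $\re\langle x,c_2\rangle=1$. Hence $t$ maps $M$ into $\partial\Omega_0$ near $p$, and by induction $n\le n_{\Omega_0}<n_\Omega$.
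\end{proof}

\subsection{Algebraicity}

The last step is a standard one, going back to Webster \cite{W1}. In the terminology of Lamel \cite{La}, we check that the map is nondegenerate of order at most two.

\medskip
\noindent{\bf Proof of Theorem \ref{ball}:} By Theorem \ref{local} and Proposition \ref{cont}, we have $n\le n_\Omega$. If $n=n_\Omega$, they show that $F$ is holomorphic near some $p\in\partial\B^n$ with $F(p)$ regular. Put $X=\gamma_c\circ F$, where $c=c(F(p))$. Let $\beta(z)$ be the minimum point in (\ref{R}) for $x=X(z)$. The function $R$ is rational in $(x,\bar x)$, and $R_x(X,\bar X)=f_x(\beta)$. Here $f_x$ depends only on $b$, because $f$ is linear in $x$.

By the Hopf lemma, $\rho=R(X,\bar X)$ is a defining function of the sphere. Let $\bar L_1,\dots,\bar L_m$ be a basis of the CR vector fields. Since $\partial\rho=f_x(\beta)\cdot dX$ and the Levi form is nondegenerate, the matrix $(\bar L_j\beta_k)$ is invertible. So the vectors $\bar L^\alpha\big(R_x(X,\bar X)\big)$, $|\alpha|\le2$, span at $p$ the same space as the vectors $\partial_b^\alpha f_x(\beta)$, $|\alpha|\le2$. This is the whole dual space, because $x\mapsto f(x,\cdot)$ is injective.

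Assume $p_n\ne0$. Polarization gives $R(X(z),\bar X(\xi))=0$ on $\{z\cdot\xi=1\}$ near $(p,\bar p)$. Apply the tangent vector fields $\partial/\partial\xi_j-(z_j/z_n)\partial/\partial\xi_n$ at most twice. We obtain equations
\[
R_\alpha\big(X(z),z,j^2\bar X(\xi)\big)=0,\qquad|\alpha|\le2,
\]
where the $R_\alpha$ are rational and their Jacobian in the first argument has rank $\dim V$. By the implicit function theorem, $X$ is algebraic on the hyperplane $\{z\cdot\xi=1\}$ for each fixed $\xi$ near $\bar p$. Every complex line that passes near $p$, in a direction near a fixed complex tangent direction, lies in such a hyperplane. Choosing $n$ independent directions, we find that $X$ is separately algebraic in suitable linear coordinates. Hence $X$ is algebraic \cite[Chapter IX]{BM}, and so is $F$. \qed

\section{A reflection principle}

In this section we prove Theorem \ref{core}. We begin with the result that will identify its scaling limits.

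\subsection{A Liouville theorem}

Let
\[
\mathcal H=\{y=(\zeta,s)\in\C^m\times\C:\ r(y):=\re s-|\zeta|^2>0\}.
\]

\begin{theorem}\label{liou}
Let $u$ be holomorphic on $\mathcal H\times\C^m$, with $\|u_{bb}\|\le\kappa<1$. Define $\Phi$, $\beta$ and $\rho$ as in Theorem \ref{core}, and assume that $C^{-1}r\le\rho\le Cr$. Then $\rho=\lambda r$ for a constant $\lambda>0$, the matrix $u_{bb}$ is constant, and $u_{\zeta b}(y,\beta(y))$ is invertible for all $y$.
\end{theorem}

The first assertion is a uniqueness statement for the pluricomplex Poisson kernel of \cite{BPT}, within the class of envelopes considered here.

\begin{proof}
The function $g_b=|b|^2+2u(\cdot,b)$ is holomorphic on $\mathcal H$, and $\re g_b\ge\rho\ge r/C$. Apply the Herglotz formula on the half-plane $\re s>|\zeta|^2$. It shows that the limit
\[
\lambda(\zeta,b)=\lim_{s\to+\infty}2u(\zeta,s,b)/s
\]
exists, is real and at least $1/C$, and satisfies $\re g_b\ge\lambda(\zeta,b)\,r$. For real $s$, the functions $2u(\zeta,s,b)/s$ have real part at least $-|b|^2/s$, so they form a normal family in $(\zeta,b)$. Hence $\lambda(\zeta,b)$ is holomorphic and real, and therefore a constant $\lambda$. Thus $\rho\ge\lambda r$.

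\medskip
\noindent{\bf Claim:} $\rho\le\lambda r$.

\medskip
\noindent{\bf Proof of Claim:} Fix $y_1\in\mathcal H$, and put $b=\beta(y_1)$ and $g=g_b$. The analytic set $\{y:\ u_b(y,b)=-\bar b\}$ is defined by $m$ equations in $\C^{m+1}$. So it contains a closed irreducible curve $Z\subset\mathcal H$ through $y_1$. On $Z$ we have $\beta=b$ and $\rho=\re g$.

The function $P(s)=\re g(0,s)-\lambda\re s$ is the Poisson integral of a nonnegative measure on the imaginary axis. We first show that
\begin{equation}\label{harn}
\rho\le\lambda r+C_1\big(|\zeta|^2+P(s)\big)\qquad\text{on }Z.
\end{equation}
If $\re s\le4|\zeta|^2$, this follows from $\rho\le Cr\le3C|\zeta|^2$. Otherwise, the pluriharmonic function $\zeta'\mapsto\re g(\zeta',s)-\lambda\re s+4\lambda|\zeta|^2$ is nonnegative for $|\zeta'|\le2|\zeta|$. By Harnack's inequality on a complex line, its value at $\zeta$ is at most three times its value at $0$. This gives $\re g-\lambda r\le3P(s)+9\lambda|\zeta|^2$, and (\ref{harn}) follows.

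Given $\eta>0$, split the measure into a compactly supported part and a tail. This gives $P=P_1+P_2$, where $P_1$ and $P_2$ are nonnegative and harmonic, $P_1$ is bounded on $\{\re s\ge1/C\}$, and $P_2<\eta$ at the $s$-coordinate of $y_1$.

Since $\mathcal H$ is biholomorphic to a ball, the normalization of $Z$ is covered by the unit disc $\Delta$. Let $\psi=(\zeta,s):\Delta\to Z$ be the resulting map, with $\psi(0)=y_1$. Then $\re s>|\zeta|^2$ on $\Delta$. Hence $\zeta$ belongs to the Hardy space $H^2$, and $\psi$ has finite radial limits almost everywhere. These limits lie on $\partial\mathcal H$. Indeed, a path converging in $Z$ would converge in the normalization, and its lift would converge in $\Delta$. Therefore $\rho\circ\psi\to0$ along almost every radius.

For $\tau<1$ put $\psi_\tau(\theta)=\psi(\tau e^{i\theta})$ and $E_\tau=\{\theta:\ \rho\circ\psi_\tau>1\}$. We integrate with respect to $d\theta/2\pi$. As $\tau\to1$, the measure of $E_\tau$ tends to $0$, and so does the integral of $\rho\circ\psi_\tau$ over the complement of $E_\tau$. On $E_\tau$ we have $\re s\ge1/C$. Now $\rho\circ\psi$ and $P_2(s)$ are harmonic, and $r\circ\psi$ is positive and superharmonic. So (\ref{harn}) gives
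\[
\rho(y_1)=\int\rho\circ\psi_\tau\le o(1)+\lambda r(y_1)+C_1\int_{E_\tau}\big(|\zeta|^2+P_1(s)\big)+C_1\eta .
\]
The last integral tends to $0$, because $P_1(s)$ is bounded on $E_\tau$ and $\zeta(\tau e^{i\theta})$ converges in $L^2$. Since $\eta$ is arbitrary, the claim is proved.

\medskip
Thus $\rho=\lambda r$, and (\ref{env}) becomes
\begin{equation}\label{der}
u_s(y,\beta(y))=\lambda/2,\qquad u_\zeta(y,\beta(y))=-\lambda\bar\zeta .
\end{equation}
Differentiating the second identity in $\bar\zeta$ gives $u_{\zeta b}\,\beta_{\bar\zeta}=-\lambda I$. So both factors are invertible. Differentiating the first identity in $\bar\zeta$ now gives $u_{sb}(y,\beta(y))=0$, and differentiating once more gives $u_{sbb}(y,\beta(y))=0$. The bounded function $u_{bb}$ is entire in $b$, hence independent of $b$. It is therefore also independent of $s$. So it is a bounded entire function of $\zeta$, and it is constant.
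\end{proof}

\subsection{Proof of Theorem \ref{core}}

Let $z_0\in D$ and $b_0=\beta(z_0)$. On $Z=\{z:\ u_b(z,b_0)=-\bar b_0\}$ we have $\beta=b_0$, and hence $\rho=-\log|g|$ with $g=\exp(-|b_0|^2-2u(\cdot,b_0))$. Lemma \ref{max} gives $n\le m+1$. Let $n=m+1$. Then Lemma \ref{max} and the Hopf lemma give
\begin{equation}\label{comp}
C^{-1}\delta\le\rho\le C\delta\qquad\text{near }p.
\end{equation}

Choose unitary coordinates with $\nu_p=(0,\dots,0,1)$. For $\pi\in\C^m$ put $L^\pi_k=\partial/\partial z_k+\pi_k\,\partial/\partial z_n$, $1\le k\le m$. For $q\in M$ near $p$, define $\pi(q)$ by requiring that the $L_k^{\pi(q)}$ span $T^{1,0}_qM$. Since $M$ is Levi nondegenerate,
\[
E=\{(q,\pi(q)):\ q\in M\}\subset\C^{2n-1}
\]
is totally real of real dimension $2n-1$ \cite{W2}. The set
\[
W=\{(z,\pi):\ z\in D\text{ near }p,\ |\pi-\pi(q(z))|<\delta(z)\}
\]
is a wedge with edge $E$. Consider the holomorphic map
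\[
\Gamma(z,\pi,b)=\big(L^\pi_1u(z,b),\dots,L^\pi_mu(z,b)\big).
\]

\noindent{\bf Claim:} If $(z,\pi)\in W$ and $z$ is close enough to $p$, then $\Gamma(z,\pi,\cdot)$ has exactly one zero $b(z,\pi)$ in the ball $|b-\beta(z)|<\sqrt{\delta(z)}$. At this zero, $\Gamma_b$, $\Gamma_\pi$ and their inverses are uniformly bounded.

\medskip
\noindent{\bf Proof of Claim:} It suffices to show that every sequence $(z_j,\pi_j)\in W$ with $z_j\to p$ has a subsequence along which the assertions hold. Put $q_j=q(z_j)$, $\eps_j=\delta(z_j)$ and $\beta_j=\beta(z_j)$.

For $q\in M$ we have $\delta(q+v)=\re\langle v,\nu_q\rangle-S_q(v)+O(|v|^3)$, where $S_q$ is a real quadratic form. By strong pseudoconvexity there are linear isomorphisms $T_q:\C^m\to T^{1,0}_qM$ and holomorphic quadratic forms $Q_q$, both continuous in $q$, such that $S_q(T_q\zeta)=|\zeta|^2+\re Q_q(\zeta)$. Define
\[
\Psi_j(\zeta,s)=q_j+\sqrt{\eps_j}\,T_{q_j}\zeta+\eps_j\big(s+Q_{q_j}(\zeta)\big)\nu_{q_j}.
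\]
Then $\Psi_j(y_0)=z_j$ for $y_0=(0,1)$, and $\eps_j^{-1}\delta\circ\Psi_j\to r$ locally uniformly. Put
\[
u_j(y,b)=\eps_j^{-1}\Big[u\big(\Psi_j(y),\beta_j+\sqrt{\eps_j}\,b\big)+\sqrt{\eps_j}\,\bar\beta_j\cdot b+\tfrac12|\beta_j|^2-i\im u(z_j,\beta_j)\Big].
\]
These functions are eventually defined on each compact subset of $\mathcal H\times\C^m$, and
\[
|b|^2+2\re u_j(y,b)=\eps_j^{-1}\Phi\big(\Psi_j(y),\beta_j+\sqrt{\eps_j}\,b\big)>0 .
\]
Also $u_j(y_0,0)=\rho(z_j)/2\eps_j$ is bounded. So a subsequence converges locally uniformly to a holomorphic function $u_\infty$, with $\|\partial_b^2u_\infty\|\le\kappa$. By uniform convexity the minima over $b$ converge. In view of (\ref{comp}), Theorem \ref{liou} applies to $u_\infty$. Its minimum point at $y_0$ is $b=0$, since this holds for every $u_j$. Since $\partial_b^2u_\infty$ is constant, (\ref{der}) gives
\[
\partial_\zeta u_\infty(y_0,b)=Ab,\qquad\partial_su_\infty(y_0,0)=\lambda/2,
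\]
where $A$ is an invertible matrix.

The derivative of $u$ in the direction $v=T_{q_j}\xi+\mu\nu_{q_j}$ is
\begin{equation}\label{chain}
\partial_vu\big(z_j,\beta_j+\sqrt{\eps_j}\,b\big)=\sqrt{\eps_j}\,\xi\cdot\partial_\zeta u_j(y_0,b)+\mu\,\partial_su_j(y_0,b).
\end{equation}
For $v=L_k^{\pi_j}$ we have $\mu=O(\eps_j)$, and $\xi$ tends to the $k$-th row of an invertible matrix $\Xi$. Hence
\[
\eps_j^{-1/2}\,\Gamma\big(z_j,\pi_j,\beta_j+\sqrt{\eps_j}\,b\big)\longrightarrow\Xi Ab
\]
locally uniformly in $b$. For large $j$ the left side therefore has exactly one zero in the unit ball. This zero tends to $0$, and there $\Gamma_b\to\Xi A$. By (\ref{chain}), at the same point $\Gamma_\pi=u_{z_n}I\to(\lambda/2)I$. This proves the claim.

\medskip
By uniqueness and the implicit function theorem, $b=b(z,\pi)$ is holomorphic on $W$. The matrix $b_\pi=-\Gamma_b^{-1}\Gamma_\pi$ has a uniformly bounded inverse. Put
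\[
G_\alpha(z,\pi)=(\partial_b^\alpha u)(z,b(z,\pi)),\qquad a(z,\pi)=u_b(z,b(z,\pi)).
\]
From $|b-\beta|<\sqrt\delta$, (\ref{env}) and (\ref{comp}) we get $a+\bar b=O(\sqrt\delta)$ and $|b|^2+2\re G_0=O(\delta)$. Hence the holomorphic map
\[
h=\big(b-a,\ i(b+a),\ i(2G_0-a\cdot b)\big):W\to\C^{2m+1}
\]
satisfies $\im h=O(\sqrt\delta)$. Let $W'\subset W$ be the wedge on which $|\pi-\pi(q(z))|<\delta(z)/2$. Each point of $W'$ is the center of a ball in $W$ of radius comparable to $\delta$. The gradient estimate for harmonic functions gives $|dh|=O(\delta^{-1/2})$ on $W'$. So $h$ extends continuously to $W'\cup E$, and it is real on $E$.

By the reflection principle on wedges, $h$ is smooth up to $E$ in a narrower wedge. The same then holds for $b$, $a$ and $G_0$, which are polynomials in $h$. The matrix $b_\pi$ stays invertible on $E$, and
\[
\frac{\partial G_\alpha}{\partial\pi_l}=\sum_kG_{\alpha+e_k}\frac{\partial b_k}{\partial\pi_l}.
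\]
By induction all $G_\alpha$ are smooth up to $E$. If $M$ is real-analytic, the same argument shows that they extend holomorphically across $E$. The theorem follows with $\tilde b(z)=b\big(z,\pi(q(z))\big)$. \qed

\section{CR maps to Levi degenerate hypersurfaces}

A pseudoconvex hypersurface $M'\subset\C^N$ of constant Levi rank $m$ is foliated by complex manifolds of dimension $N-1-m$, its Levi leaves. It is \emph{finitely nondegenerate} if at each point the vectors $\bar L^\alpha\varrho_x$ span $\C^N$. Here $\varrho$ is a defining function and the $\bar L_j$ form a basis of the CR vector fields \cite{BER}.

\begin{theorem}\label{CR}
Let $M\subset\C^n$, $n\ge2$, be a smooth strongly pseudoconvex hypersurface. Let $M'\subset\C^N$ be a real-analytic pseudoconvex hypersurface of constant Levi rank $m\ge1$. Let $F:M\to M'$ be a continuous CR map that sends no nonempty open set into a Levi leaf. Then $n\le m+1$. If $n=m+1$ and $M'$ is finitely nondegenerate, then $F$ is smooth everywhere, and it is real-analytic if $M$ is.
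\end{theorem}

For $N=n+1$, a uniformly $2$-nondegenerate target and a transversal map of class $C^2$, the regularity statement is due to Kossovskiy, Lamel and Xiao \cite{KLX}, who also allow smooth targets. Some nondegeneracy is needed, as $M'=M\times\C$ shows. We first represent $M'$ as an envelope.

\begin{lemma}\label{normal}
Let $p'\in M'$. There is a holomorphic function $f(x,b)$ near $(p',0)\in\C^N\times\C^m$, with $f_b(p',0)=0$ and $f_{bb}(p',0)=0$, such that the local minimum
\[
\varrho(x)=\min_b\big(|b|^2+2\re f(x,b)\big)
\]
is a defining function of $M'$. If $M'$ is finitely nondegenerate, then the vectors $\partial_b^\alpha f_x(p',0)$ span $\C^N$.
\end{lemma}

\begin{proof}
Let $H$ be the complex tangent bundle of $M'$. Since the Levi rank is constant, Pfaff's theorem gives real-analytic functions $\tau:M'\to\mathbb R$ and $b:M'\to\C^m$ near $p'$, vanishing at $p'$ and with independent real differentials, such that $H$ is the kernel of
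\[
\theta=d\tau+\im(\bar b\cdot db).
\]
The map $db$ identifies $H_{p'}$ modulo the Levi kernel with $\C^m$. By pseudoconvexity, the complex structure of this quotient is compatible with $d\theta$ or with $-d\theta$. We may replace $(\tau,b)$ by $(-\tau,\bar b)$, and we may apply a real linear symplectic map to $b$. So we can assume that $db$ is antilinear on $H_{p'}$. Then at $p'$ the matrix $(\bar L_jb_k)$ has rank $m$, and $\bar L_j\bar b=0$.

Complexify $M'$ to a hypersurface $\mathcal M\subset\C^N_x\times\C^N_{\bar x}$. The functions $\tau,b,\bar b$ extend to holomorphic functions $\tau,b,b^*$ on $\mathcal M$. The function $G=i\tau-\frac12b\cdot b^*$ satisfies
\[
dG=-b^*\cdot db+i\theta,
\]
and $\theta$ is a nonvanishing combination of the $dx_k$. The map $(x,b):\mathcal M\to\C^{N+m}$ is a submersion, and $G$ is locally constant on its fibers. Hence $G=f(x,b)$ with $f$ holomorphic, $f_b=-b^*$ and $f_x\ne0$. Differentiating $f_b=-b^*$ along the $\bar L_j$ gives $f_{bb}(p',0)=0$.

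On $M'$ we have $f_b(x,b(x))=-\overline{b(x)}$ and $|b(x)|^2+2\re f(x,b(x))=0$. So the minimum is attained at $b(x)$, and $\varrho=0$ on $M'$. There $\varrho_x=f_x(x,b(x))\ne0$. Finally, each $\bar L^\alpha\varrho_x(p')$ is a linear combination of the $b$-derivatives of $f_x$ at $(p',0)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{CR}:} Fix $p\in M$, and take $f$ and $\varrho$ from Lemma \ref{normal} at $p'=F(p)$. By Lewy's extension theorem, $F$ extends holomorphically to $D$ and continuously up to $M$. For small $B$ and $U$, the function $u(z,b)=f(F(z),b)$ satisfies (i) and (ii) of Theorem \ref{core}. The function $\rho=\varrho\circ F$ is plurisuperharmonic and vanishes on $M$. The minimum principle on small slices of $D$ parallel to $T^{1,0}_pM$ gives $\rho\ge0$ near $p$. After shrinking $U$, either $\rho>0$ or $\rho\equiv0$ on $D$.

If $\rho\equiv0$, then $F(D)\subset M'$, and the Levi form vanishes on the image of $dF$. Since the Levi form is semidefinite, this image lies in the Levi kernel. Then $F$ maps a neighborhood of $p$ in $M$ into a leaf, which is excluded. So Theorem \ref{core} applies, and $n\le m+1$.

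Let $n=m+1$, and let $M'$ be finitely nondegenerate. For large $k$, the holomorphic map $\Theta(x,b)=\big(b,(\partial_b^\alpha f(x,b))_{|\alpha|\le k}\big)$ is an immersion at $(p',0)$. By Theorem \ref{core}, $\Theta(F,\tilde b)$ is smooth, or real-analytic, up to $M$, and $(F,\tilde b)\to(p',0)$ at $p$. A local left inverse of $\Theta$ gives the same regularity for $F$. \qed

\section{Holomorphic maps to classical domains}

We use the following theorem of Dor (\cite{Do3}; see also \cite{Do2}). If $2\le n<N$ and $\Omega\subset\C^N$ is a bounded convex domain, then every continuous map $\overline{\B^n}\to\Omega$ that is holomorphic in $\B^n$ is a locally uniform limit of proper holomorphic maps $\B^n\to\Omega$.

\subsection{Type IV domains}

For $\Omega=D^{IV}_{n+1}$ we have $n_\Omega=n$, and the singular boundary is the Shilov boundary. Let $R^{IV}_n$ and $I^{IV}_n$ be the rational and the irrational isometry of \cite[\S6.4]{XY1}.

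\begin{theorem}\label{IV}
Let $n\ge4$. For a proper holomorphic map $F:\B^n\to D^{IV}_{n+1}$ the following are equivalent.
\begin{itemize}
\item[(1)] $F$ is an isometry, and so equals $R^{IV}_n$ or $I^{IV}_n$ up to automorphisms.
\item[(2)] $F$ extends continuously to a nonempty open subset of $\partial\B^n$.
\item[(3)] At some point of $\partial\B^n$, $F$ has no cluster value in the Shilov boundary.
\end{itemize}
There exist proper holomorphic maps that satisfy none of these conditions.
\end{theorem}

\begin{proof}
Isometries are algebraic, so (1) implies (2). Proposition \ref{cont} shows that (2) implies (3). If (3) holds, then $F$ is algebraic by Theorem \ref{ball}. Xiao and Yuan \cite{XY2} proved that for $n\ge4$ every algebraic proper map $\B^n\to D^{IV}_{n+1}$ is an isometry, with isometric constant one, and they classified these isometries. This gives (1).

By Dor's theorem there are proper maps $F_j$ that converge to the constant map $0$. The pullbacks of the Bergman metric by $F_j$ tend to zero at the origin. So $F_j$ is not an isometry for large $j$.
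\end{proof}

\begin{remark}\rm
For $n=2$ and $n=3$, a map satisfying (2) or (3) extends holomorphically across some boundary point with regular image. It therefore belongs to the explicit lists of Reiter and Son \cite{RS1}, \cite{RS2}.
\end{remark}

\subsection{Tube domains}

The conclusion of Theorem \ref{ball} cannot in general be improved to ``rational'' or ``isometric''.

\begin{proposition}
Let $\Omega$ be of tube type and of rank at least three. There is a proper holomorphic map $\B^{n_\Omega}\to\Omega$ that is algebraic, is not rational, and does not preserve the Bergman metrics.
\end{proposition}

\begin{proof}
Put $n=n_\Omega$. Choose a tripotent $e\in V_0(c)$ such that $c+e$ is maximal. Then $v\mapsto\{c\,v\,e\}$ is the restriction to $V_1(c)$ of the involution of the Jordan algebra with unit $c+e$. So the symmetric matrix $\varphi_e$ is unitary, and in suitable unitary coordinates $\varphi_e(b,b)=b\cdot b$. The slice $\{t\in\C e\}$ of (\ref{siegel}) thus depends only on $m$. For the tube domain $D^{IV}_{n+1}$ this slice is the whole Siegel domain. We obtain a proper rational embedding $D^{IV}_{n+1}\to\Omega$ with a rational left inverse. Its composition with $I^{IV}_n$ is proper, algebraic and not rational. By \cite{DY} and \cite{Ya}, every map $\B^n\to\Omega$ that preserves the Bergman metrics is equivalent to Mok's embedding, which is rational.
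\end{proof}

\subsection{Singularities of proper maps}

Xiao and Yuan \cite[\S6.5]{XY1} found polynomial isometries of $\B^{n_\Omega-1}$ into the classical domains, and left open whether singularities must occur in dimension $n_\Omega$. For arbitrary proper maps we have the following result.

\begin{theorem}
Let $\Omega$ have rank at least two and let $n=n_\Omega$. There is a proper holomorphic map $F:\B^n\to\Omega$ with no singular cluster value if and only if $\Omega$ is biholomorphic to $D^{III}_n$.
\end{theorem}

\begin{proof}
For $D^{III}_n$ take $F(z)=z^tz$, where $z$ is a row vector. Conversely, such a map $F$ is holomorphic near $\overline{\B^n}$ by Theorem \ref{local}. The tangent space of $\mathcal C$ at $c$ is $i\mathbb Rc\oplus V_1(c)$. Hence $\langle dx,c(x)\rangle=\langle dc,c\rangle$ on the regular boundary. So $c\circ F:\partial\B^n\to\mathcal C$ pulls back the form $\vartheta=\im\langle dc,c\rangle$ to
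\[
\im\langle dF,c(F)\rangle=2\im\partial(\sigma_1\circ F).
\]
By the Hopf lemma this is a contact form on the sphere. Thus the pullback of $\vartheta\wedge(d\vartheta)^m$ vanishes nowhere. Since $\dim\mathcal C=2m+1$, the map $c\circ F$ is a covering.

By the Gysin sequence, $\mathcal C/S^1$ has the Betti numbers of $\mathbb P^m$. For the types I, II, III, IV and the two exceptional domains, $\mathcal C/S^1$ is respectively a product of two projective spaces, a Grassmannian $Gr(2,k)$ with $k\ge4$, a projective space, a quadric, the ten-dimensional spinor variety, or the Cayley plane. This leaves type III and $D^{IV}_k$ with $k$ odd. For odd $k\ge5$, $\mathcal C$ is the Stiefel manifold of orthonormal $2$-frames in $\mathbb R^k$. It is simply connected and has torsion in its homology, so it is not covered by a sphere. Finally, $D^{IV}_3\cong D^{III}_2$.
\end{proof}

\subsection{Other source dimensions}

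For $n_\Omega<n<\dim\Omega$, Dor's theorem gives proper maps $\B^n\to\Omega$. So the hypotheses (a) and (b) of Theorem \ref{ball} cannot both be dropped. Every such map has singular cluster values at every point of the sphere.

For $2\le n<n_\Omega$, these hypotheses give no regularity. This is seen from the construction in \cite[\S6]{XY1}. The slice $t=0$ of (\ref{siegel}) is a proper embedding of $\B^{n_\Omega}$. It extends as an immersion, with regular boundary values, across all points of the sphere but one. Compose it with Dor's continuous map $\B^n\to\B^{n+1}\subset\B^{n_\Omega}$ from \cite{Do1}. The result satisfies (a) and (b), but it is $C^2$ up to no open piece of the sphere.

\begin{thebibliography}{UWZ}

\bibitem[Al]{Al} Alexander, H.: {\em Proper holomorphic mappings in $\C^n$}, Indiana Univ. Math. J. 26 (1977), 137--146.

\bibitem[BER]{BER} Baouendi, M. S., Ebenfelt, P. and Rothschild, L. P.: Real submanifolds in complex space and their mappings, Princeton University Press, 1999.

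\bibitem[BM]{BM} Bochner, S. and Martin, W. T.: Several complex variables, Princeton University Press, 1948.

\bibitem[BPT]{BPT} Bracci, F., Patrizio, G. and Trapani, S.: {\em The pluricomplex Poisson kernel for strongly convex domains}, Trans. Amer. Math. Soc. 361 (2009), 979--1005.

\bibitem[CM]{CM} Chan, S. T. and Mok, N.: {\em Holomorphic isometries of $\B^m$ into bounded symmetric domains arising from linear sections of minimal embeddings of their compact duals}, Math. Z. 286 (2017), 679--700.

\bibitem[DY]{DY} Ding, C. and Yuan, Y.: {\em On Mok's uniqueness problem of holomorphic isometries from complex unit balls of maximal dimension into classical domains}, arXiv:2610.15637.

\bibitem[Do1]{Do1} Dor, A.: {\em Proper holomorphic maps between balls in one co-dimension}, Ark. Mat. 28 (1990), 49--100.

\bibitem[Do2]{Do2} Dor, A.: {\em Approximation by proper holomorphic maps into convex domains}, Ann. Scuola Norm. Sup. Pisa (4) 20 (1993), 147--162.

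\bibitem[Do3]{Do3} Dor, A.: {\em Immersions and embeddings in domains of holomorphy}, Trans. Amer. Math. Soc. 347 (1995), 2813--2849.

\bibitem[Fe]{Fe} Fefferman, C.: {\em The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974), 1--65.

\bibitem[Fo]{Fo} Forstneri\v c, F.: {\em An elementary proof of Fefferman's theorem}, Exposition. Math. 10 (1992), 135--149.

\bibitem[GL]{GL} Greilhuber, J. and Lamel, B.: {\em Regularity of CR maps into uniformly pseudoconvex hypersurfaces and applications to proper holomorphic maps}, arXiv:2302.14016.

\bibitem[KLX]{KLX} Kossovskiy, I., Lamel, B. and Xiao, M.: {\em Regularity of CR-mappings of codimension one into Levi-degenerate hypersurfaces}, arXiv:1609.00652.

\bibitem[La]{La} Lamel, B.: {\em Holomorphic maps of real submanifolds in complex spaces of different dimensions}, Pacific J. Math. 201 (2001), 357--387.

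\bibitem[Lo]{Lo} Loos, O.: Bounded symmetric domains and Jordan pairs, Lecture notes, University of California, Irvine, 1977.

\bibitem[M1]{M1} Mok, N.: {\em Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. 14 (2012), 1617--1656.

\bibitem[M2]{M2} Mok, N.: {\em Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains}, Proc. Amer. Math. Soc. 144 (2016), 4515--4525.

\bibitem[PK]{PK} Pinchuk, S. I. and Khasanov, S. V.: {\em Asymptotically holomorphic functions and their applications}, Math. USSR-Sb. 62 (1989), 541--550.

\bibitem[PT]{PT} Pinchuk, S. I. and Tsyganov, Sh. I.: {\em Smoothness of CR mappings of strictly pseudoconvex hypersurfaces}, Math. USSR-Izv. 35 (1990), 457--467.

\bibitem[RS1]{RS1} Reiter, M. and Son, D. N.: {\em On CR maps from the sphere into the tube over the future light cone}, arXiv:2106.07002.

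\bibitem[RS2]{RS2} Reiter, M. and Son, D. N.: {\em On CR maps from the sphere into the tube over the future light cone II: Higher dimensions}, arXiv:2406.16428.

\bibitem[UWZ]{UWZ} Upmeier, H., Wang, K. and Zhang, G.: {\em Holomorphic isometries from the unit ball into symmetric domains}, arXiv:1603.03639.

\bibitem[W1]{W1} Webster, S. M.: {\em On the mapping problem for algebraic real hypersurfaces}, Invent. Math. 43 (1977), 53--68.

\bibitem[W2]{W2} Webster, S. M.: {\em On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

\bibitem[X]{X} Xiao, M.: {\em Regularity of mappings into classical domains}, Math. Ann. 378 (2020), 1271--1309.

\bibitem[XY1]{XY1} Xiao, M. and Yuan, Y.: {\em Complexity of holomorphic maps from the complex unit ball to classical domains}, Asian J. Math. 22 (2018), 729--760.

\bibitem[XY2]{XY2} Xiao, M. and Yuan, Y.: {\em Holomorphic maps from the complex unit ball to Type IV classical domains}, arXiv:1606.04806.

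\bibitem[Ya]{Ya} Yang, X.: {\em Some rigidity results about holomorphic isometric embeddings from complex unit balls into bounded symmetric domains}, Ph.D. thesis, University of Hong Kong, 2017.

\end{thebibliography}
\end{document}
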